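# LIMIT LAWS FOR EMPIRICAL LIKELIHOOD AND EXPONENTIAL TILTING IN MISSPECIFIED MODELS

Claude

*Autonomous unpublished manuscript*

Overidentified moment condition models are often estimated by empirical likelihood (EL) or exponential tilting (ET). Schennach [*Ann. Statist.* **35** (2007) 634–672] found that EL can lose root $n$ convergence under misspecification, and proposed exponentially tilted empirical likelihood (ETEL) as a remedy. This paper derives the limit laws that replace the normal one. If the moment functions have power tails in every direction, with any finite index above one, the remedy fails. EL, ET, ETEL and minimum Hellinger distance then share one limiting objective function, given by the convex hull of a Poisson process. In an instrumental variables model with Student data, they have the same random limit, and each sequence of estimates is almost surely dense in the parameter space. We locate the thresholds at which Cressie–Read estimators pass from random limits to stable limits and then to normal limits. For light tails we find the probability limit of EL. In the Gaussian instrumental variables model we obtain its exact rate, $(\log n)^{1/2}$, and its limit distribution. Finally, capping the EL weights restores root $n$ convergence with only two moments.

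**1. Introduction.** Estimators for models of the form $E[g(X,\theta)]=0$ can be built by reweighting the sample as little as possible until the moment conditions hold. Different measures of reweighting give empirical likelihood (EL) [23, 24], exponential tilting (ET) [19] and minimum Hellinger distance [18]. These are the members $\gamma=-1$, $0$ and $-1/2$ of the Cressie–Read family. They are first-order equivalent when the model is correct, and EL has the best higher-order properties [22].

Overidentified models are rarely exactly correct, so it also matters what an estimator does when no $\theta$ satisfies the moment conditions [1]. For the generalized method of moments the answer is known [17]. For EL with unbounded moment functions, Schennach [27] showed that root $n$ convergence can fail, and she conjectured the same for every $\gamma<0$. Her exponentially tilted empirical likelihood (ETEL) estimator inserts the ET weights into the EL objective function. It keeps the higher-order properties of EL, and it is asymptotically normal under misspecification if $g$ has exponential moments. The construction has since been adapted to the Hellinger distance [2], and ETEL underlies a Bayesian theory of misspecified moment models [8].

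Two basic questions remain. What does EL converge to, at what rate and with what distribution? And what do ET and ETEL do when exponential moments do not exist, as with the power tails commonly used to describe incomes, firm sizes and asset returns?

Earlier work explains why standard methods do not answer them. Normal limits have been obtained under dominance conditions [5], which fail in these cases. The population EL discrepancy can vanish although the model is false [7], and entropy projections need not exist without exponential moments [9]. The population problem may therefore fail to single out any parameter value. The closest sample result known to us is that of Ghosh and Chaudhuri [15]. For one light-tailed scalar moment and a fixed $\theta$, they show that EL puts an exceptional weight on one extreme observation, and they find the growth of the likelihood ratio. They do not treat the estimator in an overidentified model.

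We answer both questions under the two classical forms of convergence for a rescaled sample: to a Poisson process and to a deterministic set [10, 11]. The mechanism is that a false moment condition can be repaired cheaply by moving a vanishing amount of mass to a few extreme observations. The estimator selects the $\theta$ at which this repair costs least. With power tails the extremes stay random, and so does the estimator. Exponential tilting multiplies the cost by a logarithmic factor that does not depend on $\theta$, so it leaves the limit unchanged.

Section 2 defines the estimators and the tail conditions. Section 3 gives the limit laws, followed by a modification of EL that avoids them. Section 4 works out two examples. The Appendix contains the proofs.

## 2. Minimum discrepancy estimators.

2.1. *Generalities.* We treat each observation as a function of the parameter.

DEFINITION 1. Let $\Theta\subset\mathbb R^d$ be compact, and let $\mathbb B$ be the space of continuous functions $\Theta\to\mathbb R^m$ with norm $\|f\|=\sup_\theta|f(\theta)|$. Write $g_i=g(X_i,\cdot)$, $b_i=\|g_i\|$, $\bar g=n^{-1}\sum_ig_i$ and $\mu=E[g_i]$. When it exists, write $G_i=\partial g_i/\partial\theta'$.

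ASSUMPTION 1 (*Misspecification*). The $g_i$ are i.i.d. elements of $\mathbb B$, $E[b_i]<\infty$, and $\mu(\theta)\ne0$ for every $\theta\in\Theta$.

DEFINITION 2. A *discrepancy of index $p\ge1$* is a lower semicontinuous convex function $\phi:[0,\infty)\to[0,\infty]$ with the following properties. It is finite on $(0,\infty)$, it vanishes only at $1$, it has $\phi'(1)=0$, and it is regularly varying at infinity with index $p$. The associated estimator is any measurable minimizer over $\Theta$ of

$$D_n^\phi(\theta)=\min\Big\{n^{-1}\sum_i\phi(nw_i):\ w_i\ge0,\ \sum_iw_i=1,\ \sum_iw_ig_i(\theta)=0\Big\}.$$

The Cressie–Read discrepancies are

$$\phi_\gamma(v)=\frac{v^{\gamma+1}-1-(\gamma+1)(v-1)}{\gamma(\gamma+1)},$$

with $\phi_{-1}(v)=v-1-\log v$ and $\phi_0(v)=v\log v-v+1$. Their index is $p=\max(1,1+\gamma)$. We write $D_n^\gamma$ for their objective functions, and $D_n^{\rm EL}$, $D_n^{\rm ET}$ for $\gamma=-1,0$. With $\hat w_i(\theta)$ denoting the ET weights, ETEL minimizes

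$$D_n^{\rm ETEL}(\theta)=n^{-1}\sum_i\phi_{-1}(n\hat w_i(\theta)).$$

Let $\phi^*(\xi)=\sup_{v\ge0}\{v\xi-\phi(v)\}$. If $0$ is interior to the convex hull of the $g_i(\theta)$, Fenchel duality gives

$$Q_n^\phi(\theta):=\min\Big\{n^{-1}\sum_i\phi(v_i):v_i\ge0,\ \sum_iv_ig_i(\theta)=0\Big\}=-\min_\lambda n^{-1}\sum_i\phi^*(\lambda'g_i(\theta)).\tag{1}$$

For $\phi_\gamma$, the substitution $v_i=cnw_i$ shows that $Q_n^\gamma=\min_{c>0}\{c^{\gamma+1}D_n^\gamma+\phi_\gamma(c)\}$. This is strictly increasing in $D_n^\gamma$, so the two functions have the same minimizers (compare [22]).

2.2. *Tail conditions.* Each of the next two assumptions is a quantitative form of the condition in [27] that $g$ be unbounded in every direction.

ASSUMPTION 2 (*Power tails*).

1. $P(b_i>t)$ is regularly varying with index $-\alpha$, where $\alpha>1$. Choose $a_n$ so that $nP(b_i>a_n)\to1$.
2. As $t\to\infty$, the law of $g_i/b_i$ given $b_i>t$ converges weakly in $\mathbb B$ to the law of some $V$.
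3. $P(u'V(\theta)>0)>0$ for all $\theta\in\Theta$ and $u\ne0$.

Parts 1 and 2 are the usual definition of regular variation in $\mathbb B$. Let $\Gamma_1<\Gamma_2<\cdots$ be the points of a unit rate Poisson process on $(0,\infty)$. Let the $V_k$ be independent copies of $V$, independent of this process, and put $Y_k=\Gamma_k^{-1/\alpha}V_k$. The point process of the $g_i/a_n$ converges to the Poisson process $\{Y_k\}$ [12, 26]. In particular, ordering the sample by decreasing norm, we have for every $J$

$$(g_{(1)},\ldots,g_{(J)})/a_n\xrightarrow{d}(Y_1,\ldots,Y_J)\quad\text{in }\mathbb B^J.\tag{2}$$

ASSUMPTION 3 (*Light tails*). For some $a_n\to\infty$, the set $\{g_1/a_n,\ldots,g_n/a_n\}$ converges in probability, in Hausdorff distance, to a nonrandom compact $S\subset\mathbb B$. For every $\theta$, the origin is interior to $S_\theta=\operatorname{conv}\{f(\theta):f\in S\}$.

## 3. Limit laws under misspecification.

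3.1. *Power tails.*

3.1.1. *Random limits.* For $1\le p<\alpha/(\alpha-1)$, define

$$K_p(\theta)=\inf\Big\{\sum_kt_k^p:\ t\in\ell^p,\ t_k\ge0,\ \mu(\theta)+\sum_kt_kY_k(\theta)=0\Big\}.$$

The series in the constraint converges absolutely, because the conjugate exponent $q=p/(p-1)$ exceeds $\alpha$. Geometrically, $K_1(\theta)$ is the smallest factor by which the convex hull of the $Y_k(\theta)$ must be scaled to contain $-\mu(\theta)$.

THEOREM 1 (Limit of the objective functions). *Under Assumptions 1 and 2, let $\phi$ be a discrepancy of index $p<\alpha/(\alpha-1)$. Then $K_p$ is almost surely finite and continuous, and*

$$\frac{n}{\phi(n/a_n)}\,D_n^\phi\xrightarrow{d}K_p,\qquad a_nD_n^{\rm ETEL}\xrightarrow{d}K_1$$

*in the supremum norm on $\Theta$. The convergence holds jointly for ETEL and any finite collection of such discrepancies.*

Every $\gamma\le0$ has $p=1$, so EL, ET, ETEL and minimum Hellinger distance share the limit $K_1$, however large $\alpha$ is. So does the estimator of [2]: its objective function $n^{-1}\sum_i\phi_{-1/2}(n\hat w_i)$ lies between $D_n^{-1/2}$ and $2D_n^{\rm ETEL}$, and $a_n$ times either bound converges to $2K_1$.

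THEOREM 2 (Inconsistency). *Let $\hat\theta_n$ be any estimator covered by Theorem 1, taking $p=1$ for ETEL.*

(i) *Suppose that $\mu/|\mu|$ is one-to-one and that the support of $V$ contains every constant function of norm one. Then $\liminf_nP(\hat\theta_n\in U)>0$ for every nonempty relatively open $U\subset\Theta$. Moreover, the sequence $(\hat\theta_n)$ is almost surely dense in $\Theta$.*

(ii) *Suppose that either*

- (a) *$V$ is constant in $\theta$ and $\mu$ is one-to-one, or*
- (b) *$\Theta$ has interior points, and $V$ is the normalization of $\theta\mapsto Z(W_0-W_1'\theta)$, where $Z\in\mathbb R^m\setminus\{0\}$ and $(W_0,W_1)$ has a density given $Z$.*

*Then $K_p$ almost surely has a unique minimizer $T_p$, and $\hat\theta_n\xrightarrow{d}T_p$. Any two estimators with the same $p$ differ by $o_p(1)$. In particular, $\hat\theta_{\rm ETEL}-\hat\theta_{\rm EL}\xrightarrow{p}0$.*

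Case (a) covers models in which the heavy tails come from an additive error. Case (b) covers linear models in which the regressors are heavy-tailed too.

Theorem 2 does not contradict Theorem 10 of [27], which assumes exponential moments. It shows that no finite number of moments can replace that assumption, even for consistency. It also bears on the Bayesian procedure of [8], whose posterior density with respect to the prior is proportional to $\exp(-nD_n^{\rm ETEL})$. Since $n/a_n\to\infty$, under (ii) and a prior of full support this posterior concentrates around $\hat\theta_{\rm ETEL}$. Its credible sets shrink while their location remains random.

3.1.2. *Stable and normal limits.* For $\gamma>0$ put

$$q=1+1/\gamma,\qquad\beta=\alpha/q=\frac{\alpha\gamma}{1+\gamma}.$$

Theorem 1 applies to $\phi_\gamma$ exactly when $\beta<1$. When $\beta>1$ the population version of (1) is nondegenerate, and we impose the customary conditions on it. Let $F(\lambda,\theta)=E[\phi^*(\lambda'g_i(\theta))]$.

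ASSUMPTION 4 (*Regularity conditions of order $q$*).

1. $P(u'g_i(\theta)>0)>0$ for all $\theta$ and $u\neq0$. The function $\min_\lambda F(\lambda,\theta)$ has a unique maximizer $\theta^*\in\operatorname{int}\Theta$. Let $\lambda^*$ minimize $F(\cdot,\theta^*)$.
2. $g_i$ is twice continuously differentiable in a neighborhood of $\theta^*$. The suprema of its first two derivatives there, and $b_i$, have finite $q$th moments.
3. Almost surely, $\phi^*$ is twice continuously differentiable near $\lambda^{*\prime}g_i(\theta^*)$. The Hessian $H$ of $F$ at $(\lambda^*,\theta^*)$ and its $\lambda\lambda$ block are nonsingular.

THEOREM 3 (Transition to root $n$ convergence). *Let $0<\gamma\le1$, and let Assumptions 1, 2 and 4 hold for $\phi_\gamma$. Suppose that $(g_i(\theta^*),G_i(\theta^*))$ is regularly varying with index $\alpha$, normalization $a_n$ and limit measure $\nu$.*

(i) *If $1<\beta<2$, then $na_n^{-q}(\hat\theta_n-\theta^*)$ converges in distribution to the $\theta$ block of $-H^{-1}\mathcal S$. Here $\mathcal S$ is the centered $\beta$-stable vector whose Lévy measure is the image of $\nu$, away from zero, under*

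$$h(g,G)=(\gamma\lambda^{*\prime}g)_+^{1/\gamma}\,(g',\lambda^{*\prime}G)'.$$

*The limit is nondegenerate if $\nu$ charges no hyperplane.*

(ii) *If $\beta>2$, then $n^{1/2}(\hat\theta_n-\theta^*)$ has a centered normal limit.*

TABLE 1
*Behavior under misspecification with tail index $\alpha$, under the conditions of Theorems 2 and 3*

| Estimator | Range | Rate | Limit |
|---|---|---|---|
| $\gamma\le0$ and ETEL | all $\alpha>1$ | inconsistent | $T_1$ |
| $\gamma>0$ | $\alpha<1+1/\gamma$ | inconsistent | $T_{1+\gamma}$ |
| $0<\gamma\le1$ | $1+1/\gamma<\alpha<2+2/\gamma$ | $n^{1-1/\beta+o(1)}$ | $\beta$-stable |
| $0<\gamma\le1$ | $\alpha>2+2/\gamma$ | $n^{1/2}$ | normal |

3.2. *Light tails.* Under Assumption 3 the rescaled convex hull has a nonrandom limit. Define $K_S(\theta)=\min\{t\ge0:-\mu(\theta)\in tS_\theta\}$.

THEOREM 4 (Probability limit). *Under Assumptions 1 and 3, $|\gamma|a_nD_n^\gamma\xrightarrow{p}K_S$ uniformly on $\Theta$ for every $\gamma<0$. If $a_n/(\log n)^2$ is eventually nondecreasing and diverges, the same holds for $a_nD_n^{\rm ET}/\log n$ and $a_nD_n^{\rm ETEL}$. If $K_S$ has a unique minimizer, the corresponding estimators converge to it in probability.*

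Thus the estimand of EL depends on the data distribution only through the mean $\mu$ and the shape $S$ of its far tails. The growth condition holds for lognormal tails and for Weibull tails with exponent below $1/2$. So ETEL can follow EL even when all moments are finite. The scalar, fixed-$\theta$ case of the statement for EL corresponds to the likelihood ratio result of [15].

We next obtain the rate and limit law in the instrumental variables model $g_i(\theta)=z_i(y_i-x_i'\theta)$, with $m>d$.

ASSUMPTION 5 (*Gaussian instrumental variables*).

1. $(z_i,y_i,x_i)$ is i.i.d. centered Gaussian with nonsingular covariance.
2. The canonical correlations between $z$ and $(y,x)$ are $0<\rho<\rho_1\le\cdots\le\rho_d$.
3. The canonical variate of $(y,x)$ belonging to $\rho$ is $e_0=(y-x'\theta^*)/\sigma$, for some $\sigma>0$ and $\theta^*\in\operatorname{int}\Theta$.

The condition $\rho>0$ makes the model misspecified. The value $\theta^*$ minimizes the multiple correlation between $y-x'\theta$ and $z$, so it is the probability limit of limited information maximum likelihood.

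Choose canonical coordinates $(z_0,z_1)\in\mathbb R\times\mathbb R^{m-1}$ for $z$ and $(e_0,e_1)\in\mathbb R\times\mathbb R^d$ for $(y,x)$. Each of these two vectors is standard normal, $E[z_0e_0]=\rho$, and $(z_0,e_0)$ is independent of $(z_1,e_1)$. Also $\Sigma:=E[z_1e_1']=O\operatorname{diag}(\rho_1,\ldots,\rho_d)$ with $O'O=I_d$, and $A=E[xe_1']$ is invertible.

Let $E_k=-(1-\rho)\log\Gamma_k$, and let the $(Z_k,W_k)$ be independent copies of $(z_1,e_1)$, independent of the $\Gamma_k$. For $t\in\mathbb R^d$ put

$$M(s,t)=\max_k\,(E_k+s'Z_k-t'W_k),\qquad\mathcal Z(t)=\max_{s\in\mathbb R^{m-1}}\{s'\Sigma t/\rho-M(s,t)\}.$$

THEOREM 5 (Exact rate and limit law). *Under Assumption 5, $\mathcal Z$ almost surely has a unique minimizer $T$. Its law is symmetric and $P(T=0)=0$. For EL, and for every Cressie–Read estimator with $\gamma<0$,*

$$\sqrt{(1-\rho)\log n}\;(\hat\theta_n-\theta^*)\xrightarrow{d}-\sigma(A')^{-1}T.$$

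At this rate, halving the estimation error requires raising the sample size to the fourth power. Theorems 2 and 5 confirm Schennach's conjecture on $\gamma<0$ in their respective settings, and show that all these estimators have the same limit law as EL.

3.3. *Capped empirical likelihood.* These failures all require very large individual weights, which suggests bounding the weights. Bounded weights are familiar in survey calibration [13], and modifying the EL objective away from the origin is discussed in [23, 27]. Other estimators that combine the higher-order properties of EL with stability under misspecification appear in [14, 25]. We record one version for which two moments suffice.

DEFINITION 3 (*Capped EL*). Fix $\bar v>1$. Maximize $\sum_i(\log v_i-v_i)$ over $\theta$ and $v$, subject to $\sum_iv_ig_i(\theta)=0$ and $0<v_i\le\bar v$. The implied probabilities are $v_i/\sum_jv_j$.

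This is (1) with $\phi=\phi_{-1}$ on $[0,\bar v]$ and $\phi=\infty$ beyond. Without the cap it is EL. Since the $v_i$ are not normalized, it is feasible whenever EL is.

THEOREM 6 (Properties of capped EL). (i) *In a correctly specified model satisfying Assumption 1 of [27], with probability approaching one the EL estimate is a capped EL estimate, and every capped EL estimate is an EL estimate.*

(ii) *Under Assumptions 1 and 4 with $q=2$, capped EL is root $n$ consistent for $\theta^*$ and asymptotically normal.*

**4. Examples.** Consider first the instrumental variables model with $(z_i,y_i,x_i)$ nonsingular multivariate Student with $2\alpha>2$ degrees of freedom. Let $\Theta$ have interior points. Suppose that $E[z(y,x')]$ has rank $d+1$, so that the instruments are relevant and the model is misspecified. Then $\mu/|\mu|$ is one-to-one.

Up to location, the data are a Gaussian vector times an independent regularly varying scalar. Breiman's lemma [26] therefore gives Assumption 2, with $V$ as in case (b) and with $(Z,W_0,W_1)$ having a density of full support. Both parts of Theorem 2 apply. Hence EL, ET and ETEL have a common random limit whose support is all of $\Theta$. This is true for arbitrarily many degrees of freedom and an arbitrarily small fixed violation of the model. Two-stage least squares, in comparison, is root $n$ consistent for its own estimand once $\alpha>2$.

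In the second example the limit law has a closed form. Let $g_i(\theta)=(x_{i1}-\theta,\,x_{i2}-\theta)'$, where $x_{i1}$ and $x_{i2}-\Delta$ are independent Student variables with $\alpha>1$ degrees of freedom. Take $\Delta>0$ and let $\Theta$ be an interval containing $[0,\Delta]$. Here $V$ is uniform on the four signed basis vectors, and $-\mu(\theta)=(\theta,\theta-\Delta)'$. The minimizer of $K_p$ lies in $[0,\Delta]$, where only Poisson points in the directions $(1,0)'$ and $(0,-1)'$ are useful.

For $p=1$, let $R_1,R_2$ be the largest norms in these two directions. Then $K_1(\theta)=\theta/R_1+(\Delta-\theta)/R_2$, so

$$P(T_1=0)=P(T_1=\Delta)=1/2.$$

In the limit, EL, ET and ETEL discard one of the two measurements according to the same fair coin.

For $\gamma>0$ and $\beta<1$, let $S_1,S_2$ be the sums of the $q$th powers of the norms in the two directions. They are i.i.d. positive $\beta$-stable variables. Hölder's inequality gives $K_p(\theta)=\theta^pS_1^{1-p}+(\Delta-\theta)^pS_2^{1-p}$, and hence $T_p/\Delta=S_1/(S_1+S_2)$. This ratio has Lamperti's density [20],

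$$\frac{\sin\pi\beta}{\pi}\,\frac{t^{\beta-1}(1-t)^{\beta-1}}{t^{2\beta}+(1-t)^{2\beta}+2t^\beta(1-t)^\beta\cos\pi\beta},\qquad0<t<1.$$

It tends to the coin toss as $\beta\downarrow0$, is the arcsine law at $\beta=1/2$, and concentrates at the midpoint as $\beta\uparrow1$.

**5. Conclusion.** Under the tail conditions considered here, misspecified EL is governed by the convex hull of the sample. It has a random limit with power tails and a logarithmic rate in the Gaussian instrumental variables model. With power tails, ET and ETEL have the same limit as EL. Within the Cressie–Read family, the thresholds for consistency and for root $n$ convergence are $1+1/\gamma$ and $2+2/\gamma$ moments. Capping the weights reduces the requirement to two.

We have not treated the boundary values $\beta=1,2$, the range $\beta>1$ when $\gamma>1$, or moment functions whose extremes grow at different rates in different directions. For light tails, the exact rate is proved only in the Gaussian instrumental variables model.

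## APPENDIX: PROOFS

Throughout, $C$ is a constant that may change from line to line, and w.p.a. 1 means with probability approaching one. Put

$$N=n/a_n,\qquad L=\log N,\qquad c_n=\phi(N)/n,\qquad\psi(\xi)=e^\xi-1-\xi.$$

Under Assumption 2, $a_n=n^{1/\alpha+o(1)}$. Under Assumption 3, $\max_ib_i/a_n$ converges in probability to a positive constant. Gnedenko's criterion for relative stability [16] then says that $P(b_i>2t)/P(b_i>t)\to0$, so $b_i$ has all moments and $a_n=n^{o(1)}$. In both cases $N\to\infty$ and $\|\bar g-\mu\|\xrightarrow{p}0$. By convexity, $a_nc_n=\phi(N)/N$ is eventually bounded away from zero.

For a finite or infinite sequence $y=(y_k)$ in $\mathbb B$ and $f\in\mathbb B$, let

$$\kappa_p(\theta;y,f)=\inf\Big\{\|t\|_p:t\ge0,\ f(\theta)+\sum_kt_ky_k(\theta)=0\Big\}.$$

Call $y$ *$r$-spanning* if $\max_ku'y_k(\theta)>r$ for all $\theta$ and all unit vectors $u$. The convex hull of the $y_k(\theta)$ then contains the ball of radius $r$. Any residual $e$ can therefore be removed with nonnegative coefficients summing to at most $|e|/r$. Hence, for every $t\ge0$,

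$$\kappa_p(\theta;y,f)\le\|t\|_p+r^{-1}\Big|f(\theta)+\sum_kt_ky_k(\theta)\Big|.\tag{3}$$

LEMMA 7. *Let $a_n,N\to\infty$. Suppose that $t\in[0,C]^n$ has at most $J$ nonzero entries and that $\bar g(\theta)+\sum_it_ig_i(\theta)/a_n=0$. Then $D_n^\phi(\theta)\le c_n(\|t\|_p^p+o(1))$, where the remainder depends only on $n,C,J$ and $\phi$.*

PROOF. Put $s=\sum_it_i/a_n$ and $nw_i=(1+Nt_i)/(1+s)$. These weights are feasible. The indices with $t_i=0$ contribute at most $\phi(1/(1+s))=o(1/a_n)=o(c_n)$. For the others, $\phi((1+Nt)/(1+s))/\phi(N)\to t^p$ uniformly on $[0,C]$, because $\phi$ is regularly varying, increasing on $[1,\infty)$ and bounded on $[1/2,1]$. □

The next lemma shows that, at this cost, only the extremes can move the mean.

LEMMA 8. *Let the conditions of Theorem 1 hold, and fix $C_0,\delta>0$. For all small enough $\varepsilon>0$,*

$$\limsup_nP\Big(\sup_v\,n^{-1}\sum_{i:\,b_i\le\varepsilon a_n}|v_i-1|\,b_i>\delta\Big)\le\delta,$$

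*where the supremum is over $v\ge0$ with $n^{-1}\sum_i\phi(v_i)\le C_0c_n$.*

PROOF. Let $\varsigma(v)=\phi(v)/|v-1|$, with $\varsigma(1)=0$. This function is positive away from $1$, nonincreasing on $[0,1]$, nondecreasing on $[1,\infty)$, and regularly varying with index $p-1$. Choose $\eta$ with $p-1<\eta<1/(\alpha-1)$. By Potter's bounds ([4], Theorem 1.5.6), there is $v_0>1$ such that, for large $n$,

$$\varsigma(v)\ge\tfrac12a_nc_n\min(v/N,1)^\eta,\qquad v\ge v_0.\tag{4}$$

Fix $B>3C_0/\delta$ and $\varepsilon<1/(2B)$. Divide the indices with $b_i\le\varepsilon a_n$ into three groups.

The first group has $\varsigma(v_i)\ge Bc_nb_i$. It contributes at most $n^{-1}\sum_i\phi(v_i)/(Bc_n)\le C_0/B<\delta/3$.

The second group has $\varsigma(v_i)<Bc_nb_i$ and $v_i>v_0$. By (4), $v_i\le N(2Bb_i/a_n)^{1/\eta}$. Its contribution is at most

$$(2B)^{1/\eta}\sum_i(b_i/a_n)^{1+1/\eta}1\{b_i\le\varepsilon a_n\}.$$

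By Karamata's theorem, the expectation of this bound tends to a constant times $\varepsilon^{1+1/\eta-\alpha}$. The exponent is positive, so Markov's inequality controls this group for small $\varepsilon$.

The third group has $\varsigma(v_i)<Bc_nb_i$ and $v_i\le v_0$. Let $\omega(s)=\sup\{|v-1|:0\le v\le v_0,\ \varsigma(v)\le s\}$, which is bounded and tends to zero as $s\downarrow0$. The contribution is at most $n^{-1}\sum_ib_i\,\omega(Bc_nb_i)$. Since $c_n=n^{p(1-1/\alpha)-1+o(1)}\to0$, its expectation vanishes by dominated convergence.

None of the three bounds depends on $v$. □

For ET and ETEL we need a sharper estimate. For $0<\delta<1$, let

$$R_n(\delta)=\sup\ n^{-1}\sum_i\psi(\xi_i)1\{\xi_i\le(1-\delta)L\},\qquad\xi_i=\lambda'g_i(\theta),$$

where the supremum is over all $(\lambda,\theta)$ with $\max_i\xi_i\le\log n$.

LEMMA 9. *Suppose that Assumption 2 holds, or that Assumption 3 holds with the growth condition of Theorem 4. Then $R_n(\delta)=o_p(1/a_n)$. Moreover, w.p.a. 1, for all $\theta$,*

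$$D_n^{\rm EL}(\theta)\le D_n^{\rm ETEL}(\theta)\le\frac{D_n^{\rm ET}(\theta)}{(1-\delta)L-1}+R_n(\delta).\tag{5}$$

PROOF. *Step 1: Power tails.* By part 3 of Assumption 2 and continuity, each pair $(u,\theta)$ with $|u|=1$ has a neighborhood on which $u'V(\theta)$ is bounded below by a positive constant with positive probability. Finitely many such neighborhoods cover all pairs, and each of these events occurs for infinitely many $V_k$. Hence, almost surely, some initial segment of $(Y_k)$ is $r$-spanning for some $r>0$. The same holds after deleting any fixed number of initial terms. Since $r$-spanning is an open condition, (2) shows that the event

$$\mathcal A_n=\{(g_{(1)},\ldots,g_{(J_0)})/a_n\text{ is }r\text{-spanning}\}\tag{6}$$

has $\liminf P(\mathcal A_n)$ as close to one as desired, for suitable constants $J_0$ and $r$.

On $\mathcal A_n$, the condition $\max_i\xi_i\le\log n$ forces $|\lambda|\le\log n/(ra_n)$. Fix $1<s<\min(\alpha,2)$ and $0<\varepsilon<r(s-1)/\alpha$. Since $\psi(\xi)\le|\xi|^se^{\xi_+}$, the indices with $b_i\le\varepsilon a_n$ contribute at most

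$$n^{\varepsilon/r}\Big(\frac{\log n}{ra_n}\Big)^sn^{-1}\sum_ib_i^s=o_p(1/a_n).$$

There are $O_p(1)$ other indices. Each contributes at most $(N^{1-\delta}+O_p(\log n))/n=o_p(1/a_n)$.

*Step 2: Light tails.* The support function $h_S(u,\theta)=\max_{f\in S}u'f(\theta)$ is continuous and bounded below by a positive multiple of $|u|$. By Assumption 3,

$$\max_iu'g_i(\theta)/a_n\xrightarrow{p}h_S(u,\theta)\quad\text{uniformly in }|u|=1\text{ and }\theta.\tag{7}$$

Let $\tilde b_i=\sup_{u\neq0,\theta}u'g_i(\theta)/h_S(u,\theta)$, and fix $\varepsilon>0$ with $\eta:=(1+\varepsilon)^{-1}(1-\delta)^{-1/2}>1$. By (7), $\max_{i\le k}\tilde b_i/a_k\xrightarrow{p}1$. Thus $P(\tilde b_i>(1+\varepsilon)a_k)\le1/k$ for large $k$.

Also by (7), w.p.a. 1 every pair $(\lambda,\theta)$ in the supremum has $h_S(\lambda,\theta)\le(1+\varepsilon)\log n/a_n$. Consequently

$$\xi_i\le\zeta_i:=(1+\varepsilon)\tilde b_i\log n/a_n,\qquad|\xi_i|\le Cb_i\log n/a_n.$$

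For $1\le s\le(1-\delta)\log n$, put $t=s/((1+\varepsilon)^2\log n)$ and $k=\lfloor n^{\sqrt t}\rfloor$. This $k$ is large, uniformly in $s$, and the growth condition gives $a_k\le ta_n$. Therefore

$$P(\zeta_i>s)=P(\tilde b_i>(1+\varepsilon)ta_n)\le2n^{-\sqrt t}\le2e^{-\eta s}.$$

It follows that $\exp\min(\zeta_i,(1-\delta)\log n)$ has a bounded moment of some order above one. Using $\psi(\xi)\le\xi^2e^{\xi_+}$ and Hölder's inequality, we get $R_n(\delta)=O_p((\log n/a_n)^2)=o_p(1/a_n)$.

*Step 3: Proof of (5).* By (6) or (7), w.p.a. 1 the origin is interior to the sample convex hull for every $\theta$. The first inequality holds because the ET weights are feasible for EL.

Let $\hat\lambda$ minimize $n^{-1}\sum_ie^{\lambda'g_i(\theta)}$, let $\hat m\le1$ be the minimum, and set $\xi_i=\hat\lambda'g_i(\theta)$. Then $\max_i\xi_i\le\log n$ and $n\hat w_i=e^{\xi_i}/\hat m\ge e^{\xi_i}$. Moreover,

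$$D_n^{\rm ETEL}=\log\hat m-n^{-1}\sum_i\xi_i\le n^{-1}\sum_i\psi(\xi_i).$$

If $\xi_i>(1-\delta)L>1$, then $\psi(\xi_i)\le n\hat w_i\le\phi_0(n\hat w_i)/((1-\delta)L-1)$. These indices give the first term on the right of (5), and the others give at most $R_n(\delta)$. □

PROOF OF THEOREM 1. Let $Y^J=(Y_1,\ldots,Y_J)$ and $y^{n,J}=(g_{(1)},\ldots,g_{(J)})/a_n$. If $Y^J$ is $r$-spanning, truncate any $t$ feasible for $K_p$ after $J$ terms and apply (3) and Hölder's inequality. This gives

$$K_p^{1/p}\le\kappa_p(\cdot\,;Y^J,\mu)\le K_p^{1/p}\big(1+r^{-1}\big\|(\|Y_k\|)_{k>J}\big\|_q\big),$$

and $K_p^{1/p}\le\|\mu\|/r$. Thus $\kappa_p(\cdot\,;Y^J,\mu)^p\to K_p$ uniformly, almost surely.

Applying (3) with the optimal $t$ of a nearby problem shows that $\kappa_p(\theta;y,f)$ is continuous in $\theta$. It also shows that it is locally Lipschitz in $(y,f)$, uniformly in $\theta$, on the $r$-spanning sequences of length $J$. Hence $K_p$ is continuous. By (2), the functions $\kappa_p(\cdot\,;y^{n,J},\bar g)$ converge jointly in distribution to $\kappa_p(\cdot\,;Y^J,\mu)$ on the spanning events, where $r$ is chosen so that the limiting event has a null boundary.

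By the standard approximation theorem ([3], Theorem 3.2), it now suffices to show that on the event $\mathcal A_n$ of (6),

$$\sup_\theta\big|D_n^\phi(\theta)/c_n-\kappa_p(\theta;y^{n,J},\bar g)^p\big|\tag{8}$$

tends to zero in probability as first $n\to\infty$ and then $J\to\infty$.

Lemma 7 gives the required upper bound for $D_n^\phi/c_n$. In particular, apart from an event of vanishing probability, $\sup_\theta D_n^\phi\le C_0c_n$ on $\mathcal A_n$, where $C_0=(\|\mu\|/r)^p+1$.

For the lower bound, let $v_i=nw_i$ be optimal at $\theta$, and put $t_k=v_{(k)}/N$ for $k\le J$. Since $\phi(Nt_k)\le C_0\phi(N)$, convexity gives $t_k\le C_0$. Regular variation then yields, uniformly in $\theta$,

$$D_n^\phi(\theta)/c_n\ge\sum_{k\le J}\phi(Nt_k)/\phi(N)\ge\|t\|_p^p-o(1).$$

The moment constraint at $\theta$ can be written

$$\bar g+\sum_{k\le J}t_ky_k^{n,J}=N^{-1}\sum_{k\le J}y_k^{n,J}-n^{-1}\sum_{k>J}(v_{(k)}-1)g_{(k)}.$$

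The first term on the right is uniformly $o_p(1)$. For each $\varepsilon>0$, (2) gives $\lim_J\limsup_nP(\|g_{(J+1)}\|>\varepsilon a_n)=0$. By Lemma 8, the second term therefore vanishes in probability in the iterated limit, uniformly in $\theta$. Inequality (3) now bounds $\kappa_p(\theta;y^{n,J},\bar g)$ by $\|t\|_p$ plus a vanishing term. This proves the claim about (8).

For EL, $c_n\sim1/a_n$, and for ET, $c_n\sim L/a_n$. Joint convergence gives $\sup_\theta|a_nD_n^{\rm EL}-a_nD_n^{\rm ET}/L|\xrightarrow{p}0$. Letting $\delta\downarrow0$ in Lemma 9 yields $a_n\sup_\theta|D_n^{\rm ETEL}-D_n^{\rm EL}|\xrightarrow{p}0$. □

PROOF OF THEOREM 2. (i) Assume $U\ne\Theta$, pick $\theta_0\in U$, and let $f$ be the constant function $-\mu(\theta_0)/|\mu(\theta_0)|$. By compactness and injectivity, there is $\delta>0$ with the following property for all small $\eta$. If $\|\tilde f-f\|<\eta$ and $\theta\notin U$, the distance from $-\mu(\theta)$ to the ray generated by $\tilde f(\theta)$ is at least $\delta$.

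Choose $r$ and $B$ so that, with positive probability, the Poisson points of norm at most one are $r$-spanning and their norms have $\ell^q$ norm at most $B$. Independently of this, with positive probability there is exactly one other point, and it has the form $R\tilde f$ with $R\ge1/\eta$ and $\|\tilde f-f\|<\eta$.

On the intersection of these events, Hölder's inequality gives $K_p^{1/p}\ge\delta/B$ off $U$. Putting the coefficient $|\mu(\theta_0)|/R$ on the large point in (3) gives

$$K_p(\theta_0)^{1/p}\le\eta\,|\mu(\theta_0)|(1+1/r).$$

For small $\eta$, it follows that $P(\inf_UK_p<\inf_{\Theta\setminus U}K_p)>0$.

This inequality between infima is an open condition in the supremum norm. By Theorem 1, the corresponding event for the sample objective function has probability bounded away from zero for large $n$, and it implies $\hat\theta_n\in U$. It therefore occurs infinitely often with positive probability. Occurring infinitely often is invariant under finite permutations of the observations, so the Hewitt–Savage law makes that probability one. Taking $U$ in a countable base proves density.

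(ii) The infimum defining $K_p$ is attained. Indeed, a minimizing sequence has a coordinatewise convergent subsequence. The constraint passes to the limit because $\|(\|Y_k\|)_{k>J}\|_q\to0$, and Fatou's lemma applies to the cost.

The intensity of $\{Y_k\}$ is a mixture of absolutely continuous measures on finite-dimensional subspaces $\mathcal H$ of $\mathbb B$. In case (a), take the lines $\mathcal H=\mathbb RV$. In case (b), take $\mathcal H=\{\theta\mapsto Z(w_0-w_1'\theta):w\in\mathbb R^{d+1}\}$.

Add a point $y$ to the process. By (3), the resulting value of $\min_\theta K_p$ is Lipschitz in $y$. By Rademacher's theorem it is differentiable along $\mathcal H$ at almost every $y\in\mathcal H$. The Mecke equation ([21], Theorem 4.1) transfers a property of almost every added point to every point of the Poisson process. So, almost surely and for every $k$, $\min_\theta K_p$ is differentiable as a function of $Y_k$ along its subspace.

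Let $(\theta,t)$ be optimal. Replacing $Y_k$ by $(1+\varepsilon)Y_k$ and $t_k$ by $t_k/(1+\varepsilon)$ preserves feasibility. This gives an upper bound on the minimum that is exact at $\varepsilon=0$. The derivative in the direction $Y_k$ is therefore $-pt_k^p$, and all optimal pairs have the same $t$.

In case (a), the equation $\mu(\theta)=-\sum_kt_kY_k$ now determines $\theta$.

In case (b), choose $k$ with $t_k>0$, which is possible because $\mu(\theta)\neq0$. Adding to $Y_k$ any multiple of an element of $\mathcal H$ that vanishes at a minimizer cannot increase the minimum. So the derivative is zero on the hyperplane of such elements. Two distinct minimizers would give two distinct hyperplanes, which span $\mathcal H$. This contradicts $-pt_k^p\ne0$.

The remaining assertions follow from the joint convergence in Theorem 1 and the argmax theorem ([28], Theorem 3.2.2). □

LEMMA 10. *Let Assumptions 1 and 4 hold with $q\ge2$. Suppose that $\tau=(\phi^*)'$ satisfies $\tau(-\infty)=0$, $\tau(0)=1$ and*

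$$|\tau(\xi)-\tau(\tilde\xi)|\le C|\xi-\tilde\xi|(1+|\xi|+|\tilde\xi|)^{q-2}.$$

*Put $\zeta=(\lambda,\theta)$, $s_i(\zeta)=\tau(\lambda'g_i)(g_i',\lambda'G_i)'$ and $\bar s=n^{-1}\sum_is_i$. Then $E[s_i(\zeta^*)]=0$. The minimizer of $Q_n^\phi$ and its multiplier satisfy*

$$\hat\zeta-\zeta^*=-H^{-1}\bar s(\zeta^*)+o_p(|\bar s(\zeta^*)|).$$

PROOF. The function $F$ is continuous, and it is convex in $\lambda$. Its asymptotic slope in a direction $u\neq0$ is $\tau(\infty)E[(u'g_i(\theta))_+]>0$. By convexity and the compactness of $\Theta$, there is a radius $R$ with $\min_{|\lambda|=R,\,\theta}F>0=F(0,\theta)$.

The uniform law of large numbers and convexity confine the sample minimizers in $\lambda$ to this ball, w.p.a. 1 for all $\theta$. In particular, the origin is interior to each sample convex hull, so (1) applies. The minimizer $\lambda^*$ is unique because the $\lambda\lambda$ block of $H$ is positive definite. Uniform convergence now gives $\hat\zeta\xrightarrow{p}\zeta^*$, and Danskin's envelope theorem gives $E[s_i(\zeta^*)]=0$.

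Let $\Lambda_i(\delta)$ be the Lipschitz constant of $\zeta\mapsto s_i(\zeta)-\nabla s_i(\zeta^*)\zeta$ on the ball of radius $\delta$ around $\zeta^*$. By part 3 of Assumption 4 it tends to zero almost surely as $\delta\downarrow0$, and by part 2 it is dominated by an integrable variable. On this ball, $\bar s(\zeta)-H\zeta$ therefore has Lipschitz constant at most $E[\Lambda_i(\delta)]+o_p(1)$, where $E[\Lambda_i(\delta)]\to0$.

It follows that, w.p.a. 1, the minimizer in $\lambda$ at $\hat\theta$ is unique. Danskin's theorem then gives $\bar s(\hat\zeta)=0$. Thus $0=\bar s(\zeta^*)+H(\hat\zeta-\zeta^*)+o_p(|\hat\zeta-\zeta^*|)$, which implies the expansion. □

PROOF OF THEOREM 3. Here $\tau(\xi)=(1+\gamma\xi)_+^{1/\gamma}$, so Lemma 10 applies with $q=1+1/\gamma$. If $\beta>2$, then $s_i(\zeta^*)$ is square integrable, and (ii) follows from the central limit theorem.

Write $s_i(\zeta^*)=s(g_i,G_i)$, with the arguments evaluated at $\theta^*$. As $t\to\infty$, $t^{-q}s(tg,tG)\to h(g,G)$ locally uniformly. The function $h$ is continuous and homogeneous of degree $q$. Hence $nP(s_i(\zeta^*)/a_n^q\in\cdot)$ converges to the image of $\nu$ under $h$, away from zero.

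Since $\mu(\theta^*)\ne0$, we have $\lambda^*\ne0$. The image measure is then nonzero by part 3 of Assumption 2, and it has index $\alpha/q=\beta$. For $1<\beta<2$, the stable limit theorem for centered regularly varying vectors [26] gives $a_n^{-q}\sum_is_i(\zeta^*)\xrightarrow{d}\mathcal S$.

Finally, the linear map $(g,G)\mapsto(g,G'\lambda^*)$ is onto. On the half-space $\lambda^{*\prime}g>0$, the $\theta$ block of $H^{-1}h$ therefore vanishes only on a proper subspace. This proves nondegeneracy. □

PROOF OF THEOREM 4. Let $\Lambda_n(\theta)=\{\lambda:\max_i\lambda'g_i(\theta)\le1\}$. By (7), these sets lie in a ball of radius $C/a_n$ w.p.a. 1. Linear programming duality gives

$$k_n(\theta):=\kappa_1(\theta;(g_i)_{i\le n},\bar g)=\max_{\lambda\in\Lambda_n(\theta)}-\lambda'\bar g(\theta)=\max_{|u|=1}\frac{-u'\bar g(\theta)}{\max_iu'g_i(\theta)}.$$

By (7) again, $a_nk_n$ converges uniformly in probability to the continuous function $K_S$.

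By Carathéodory's theorem, an optimal $t$ needs at most $m+1$ nonzero entries. Lemma 7 thus gives the required upper bounds, since $c_n\sim1/(|\gamma|a_n)$ for $\gamma<0$, $c_n\sim L/a_n$ for ET, and $L\sim\log n$.

For the lower bounds, let $\lambda_0\in\Lambda_n(\theta)$ attain $k_n(\theta)$. By (1), $D_n^\phi\ge-n^{-1}\sum_i\phi^*(\lambda'g_i)$ for every $\lambda$. For $\gamma<0$, the derivative $(\phi_\gamma^*)''(\xi)=(1+\gamma\xi)^{1/\gamma-1}$ is bounded on $\xi\le(1-\delta)/|\gamma|$. Taking $\lambda=(1-\delta)\lambda_0/|\gamma|$ gives

$$D_n^\gamma\ge(1-\delta)k_n/|\gamma|-O_p(a_n^{-2}).$$

For ET, taking $\lambda=(1-\delta)L\lambda_0$ gives $D_n^{\rm ET}\ge(1-\delta)Lk_n-R_n(\delta)$. Now use Lemma 9 and let $\delta\downarrow0$. The result for ETEL follows from (5). Uniform convergence implies the statement about minimizers. □

PROOF OF THEOREM 5. Put $\eta_0=(z_0-e_0)/\sqrt{2(1-\rho)}$ and $\eta_1=(z_0+e_0)/\sqrt{2(1+\rho)}$. These are independent standard normal variables, and

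$$-z_0e_0=\{(1-\rho)\eta_0^2-(1+\rho)\eta_1^2\}/2.$$

Conditioning on $\eta_1$ shows that

$$P(-z_0e_0>u)\sim Cu^{-1/2}e^{-u/(1-\rho)}.\tag{9}$$

Define $\ell=\ell_n$ by $nP(-z_0e_0>\ell^2)=1$. Then $\ell^2\sim(1-\rho)\log n$.

*Step 1: Consistency.* A standard Gaussian sample divided by $(2\log n)^{1/2}$ converges to the unit ball [11]. So Assumption 3 holds with $a_n=2\log n$, provided the support function computed next is positive. The estimators are invariant under nonsingular linear transformations of $g_i(\theta)$, so we may standardize $z$ and the residual $y-x'\theta$. Let $c(\theta)$ be their covariance vector.

For a unit vector $a$, the support function of $S_\theta$ in the direction $-a$ is the largest eigenvalue of a product of two standardized linear forms. It equals $(1-a'c)/2>0$. Hence

$$K_S(\theta)=\max_{|a|=1}\frac{2a'c}{1-a'c}=\frac{2|c(\theta)|}{1-|c(\theta)|},\tag{10}$$

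with the unique maximizer $a=c/|c|$. Since $|c(\theta)|$ is uniquely minimized at $\theta^*$, Theorem 4 gives $\hat\theta_n\xrightarrow{p}\theta^*$.

Near $\theta^*$, the residual is a positive multiple of $e_0+t'e_1$, where

$$t=\frac{-A'(\theta-\theta^*)}{\sigma-E[xe_0]'(\theta-\theta^*)}.$$

We may therefore work with $g(t)=(z_0,z_1')'(e_0+t'e_1)$ for $|t|\le\varepsilon$. Its mean is $\mu(t)=(\rho,(\Sigma t)')'$. It remains to prove that $\ell\hat t\xrightarrow{d}T$.

*Step 2: Expansion of the objective function.* Put $\chi(\xi)=|\gamma|\phi_\gamma^*(\xi/|\gamma|)-\xi$, which is infinite for $\xi>1$. By (1), $\hat t$ minimizes

$$|\gamma|Q_n^\gamma(t)=\sup_{\lambda\in\Lambda_n(t)}\Big\{-\lambda'\bar g(t)-n^{-1}\sum_i\chi(\lambda'g_i(t))\Big\}.$$

On $\Lambda_n(t)$ we have $|\lambda|\le C\ell^{-2}$ w.p.a. 1. The function $\chi$ is nonnegative. It equals $\xi^2/(2|\gamma|)+O(|\xi|^3)$ for $\xi\le1/2$, and it is at most $C\ell^C$ on $[1/2,1-\ell^{-3}]$. Uniformly in $\lambda$ and $t$, the fraction of indices with $\lambda'g_i>1/2$ is $O_p(\ell^{-j})$ for every $j$, because $b_i$ has all moments.

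These bounds let us replace $\chi$ by its quadratic approximation. For an upper bound on the supremum, use $\chi(\xi)\ge\xi^2/(2|\gamma|)-C|\xi|^3$. For a lower bound, evaluate at $(1-\ell^{-3})\lambda$, which changes the linear term by $O_p(\ell^{-5})$. Since $\bar g-\mu=O_p(n^{-1/2})$, we obtain, uniformly in $t$,

$$|\gamma|Q_n^\gamma(t)=\max_{\lambda\in\Lambda_n(t)}\Big\{-\lambda'\mu(t)-\frac{E[(\lambda'g(t))^2]}{2|\gamma|}\Big\}+o_p(\ell^{-4}),$$

where the expectation is over $g$ alone. Define

$$\tilde k_n(t)=\max_{\lambda\in\Lambda_n(t)}-\lambda'\mu(t),\qquad\mathcal Z_n(t)=\frac{\ell^4}{\rho}\Big\{\tilde k_n(t/\ell)-\frac{\rho}{\ell^2}\Big\}.$$

Then $|\gamma|Q_n^\gamma=\tilde k_n+O_p(\ell^{-4})$ uniformly on $|t|\le\varepsilon$.

Fix $R$ and restrict to $|t|\le R/\ell$. By (7) and the uniqueness in (10), any $\lambda\in\Lambda_n(t)$ attaining $\tilde k_n(t)$ up to $O_p(\ell^{-4})$ satisfies $\ell^2\lambda\xrightarrow{p}-(1,0,\ldots,0)'$, uniformly in $t$. On this range, therefore,

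$$|\gamma|Q_n^\gamma(t)=\tilde k_n(t)-\frac{E[z_0^2e_0^2]}{2|\gamma|\ell^4}+o_p(\ell^{-4}).\tag{11}$$

*Step 3: A quadratic lower bound.* Put $\Xi(s,t)=-(z_0+s'z_1)(e_0+t'e_1)$. Taking $\lambda$ proportional to $-(1,s')'$ shows that, w.p.a. 1,

$$\tilde k_n(t)\ge\sup_s\frac{\rho+s'\Sigma t}{\max_i\Xi_i(s,t)}.\tag{12}$$

By Step 2, equality holds w.p.a. 1 for $|t|\le R/\ell$.

Complete $\eta_0$ to standard normal coordinates $(\eta_0,\tilde\eta)$ of one observation. Let $\vartheta(t,\omega)$ be the maximum of $\Xi(Ot,t)$ subject to $\eta_0^2+\omega|\tilde\eta|^2=1$. At $t=0$ this is the simple eigenvalue $(1-\rho)/2$, for every $\omega>0$. So $\vartheta$ is smooth near $(0,1)$. It is even in $t$, by changing the sign of $(z_1,e_1)$. Moreover,

$$2\vartheta(t,1)=1-\rho+\sum_j(1-\rho_j)t_j^2.$$

Since $1-\rho_j<1-\rho$, continuity of the Hessian in $t$ gives an $\omega<1$ and an $\varepsilon>0$ such that $2\vartheta(t,\omega)\le(1-\rho)(1+|t|^2)$ for $|t|\le\varepsilon$. Thus

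$$\Xi(Ot,t)\le(1+|t|^2)\,\frac{1-\rho}{2}\,(\eta_0^2+\omega|\tilde\eta|^2).$$

As $\omega<1$, the variable $(1-\rho)(\eta_0^2+\omega|\tilde\eta|^2)/2$ has a tail of the form (9), with a different constant. Its sample maximum is therefore $\ell^2+O_p(1)$. Taking $s=Ot$ in (12) gives

$$\tilde k_n(t)\ge\frac{\rho+\rho_1|t|^2}{(1+|t|^2)(\ell^2+O_p(1))}.$$

Since $\rho_1>\rho$, there is $c_0>0$ such that

$$\mathcal Z_n(t)\ge c_0|t|^2-O_p(1)\quad\text{uniformly in }|t|\le\varepsilon\ell.\tag{13}$$

*Step 4: The local limit.* The scaling in this step is the one familiar from Gaussian polytopes [6]. Let $M_n(s,t)=\max_i\Xi_i(s/\ell,t/\ell)-\ell^2$. By (9), the points $\Xi_i(0,0)-\ell^2$ converge to the Poisson process $\{E_k\}$.

Conditioning on $\Xi(0,0)>\ell^2-B$ makes $\eta_1^2$ stochastically smaller. For these $O_p(1)$ observations, therefore, $(z_0,e_0)/\ell=\pm(1,-1)+o_p(1)$. Locally uniformly in $(s,t)$,

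$$\Xi(s/\ell,t/\ell)=\Xi(0,0)\pm(s'z_1-t'e_1)+o_p(1).$$

The marks $\pm(z_1,e_1)$ are independent of the values of $(z_0,e_0)$ and have the law of $(Z_k,W_k)$.

We next show that the other observations are negligible. All sample coordinates are at most $C\ell$ in absolute value w.p.a. 1. On a fixed bounded set of $(s,t)$, this gives

$$|\Xi_i(s/\ell,t/\ell)-\Xi_i(0,0)|\le U_i:=C(|z_{1i}|+|e_{1i}|).$$

In particular, $M_n$ is bounded below in probability on that set. By (9), $nP(\Xi(0,0)>\ell^2-u)\le Ce^{Cu}$ for $u\ge0$. By independence, the expected number of $i$ with $\Xi_i(0,0)\le\ell^2-B$ and $\Xi_i(0,0)+U_i>\ell^2-B_0$ is at most

$$C\,E\big[e^{C(B_0+U)}1\{U>B-B_0\}\big].$$

For each $B_0>0$ this vanishes as $B\to\infty$. The same calculation for the Poisson process shows that $M$ is locally a maximum of finitely many affine functions. Hence $M_n\xrightarrow{d}M$ locally uniformly.

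By the equality in (12), for bounded $t$,

$$\mathcal Z_n(t)=\sup_s\frac{s'\Sigma t/\rho-M_n(s,t)}{1+M_n(s,t)/\ell^2}.$$

The $Z_k$ are dense in $\mathbb R^{m-1}$. So $s'\Sigma t/\rho-M(s,t)\to-\infty$ as $|s|\to\infty$, uniformly for bounded $t$. Since $M_n$ is convex in $s$, the displayed ratio has convex superlevel sets at levels above $-\ell^2$. If it is smaller on a sphere than at $s=0$, it is therefore smaller everywhere outside that sphere. With probability arbitrarily close to one, the supremum can thus be restricted to a fixed ball. We conclude that $\mathcal Z_n\xrightarrow{d}\mathcal Z$ locally uniformly, and that $\mathcal Z$ is continuous.

By (13) and the portmanteau theorem, $\inf_t\{\mathcal Z(t)-c_0|t|^2\}>-\infty$ almost surely. So $\mathcal Z$ attains its minimum.

*Step 5: Uniqueness and nondegeneracy.* We have

$$\mathcal Z(t)=\min\Big\{\sum_k\pi_k(t'W_k-E_k):\ \sum_k\pi_kZ_k=\Sigma t/\rho\Big\},\tag{14}$$

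where $\pi$ ranges over finitely supported probability vectors. Every feasible $\pi$ gives an upper bound on $\mathcal Z(t)$. Equality is attained because, at a maximizing $s$, the vector $\Sigma t/\rho$ is a convex combination of the $Z_k$ active in $M(s,t)$.

By (14), $\min_t\mathcal Z$ is concave as a function of any one $E_k$, and $-\pi_k$ is a supergradient for every optimal pair $(t,\pi)$. A finite concave function of one variable is differentiable off a countable set. The Mecke equation, used as in the proof of Theorem 2, shows that almost surely all optimal pairs share the same $\pi$. Since $\Sigma$ has full column rank, they share the same $t$.

The law of $T$ is symmetric because the marks are symmetric. To show $T\neq0$, choose an optimal $\pi$ at $t=0$ as a measurable function of $(E_k,Z_k)_{k\ge1}$. Almost surely, any $m-1$ of the $Z_k$ are linearly independent. As $\sum_k\pi_kZ_k=0$, the $Z_k$ in the support of $\pi$ must affinely span $\mathbb R^{m-1}$.

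There is thus a linear map $t\mapsto\dot\pi(t)$, depending only on $(E_k,Z_k)_{k\ge1}$, such that $\pi+\dot\pi(t)$ is feasible in (14) for small $t$. Then

$$\mathcal Z(t)\le\mathcal Z(0)+t'\sum_k\pi_kW_k-\sum_k\dot\pi_k(t)E_k+O(|t|^2).$$

Given $(E_k,Z_k)_{k\ge1}$, the vector $\sum_k\pi_kW_k$ is nonsingular Gaussian. So the linear term is almost surely not identically zero, and $0$ is not a minimizer.

*Step 6: Conclusion.* Combine (13) with $\mathcal Z_n(0)=O_p(1)$ and $|\gamma|Q_n^\gamma=\tilde k_n+O_p(\ell^{-4})$. This gives $\ell\hat t=O_p(1)$. Now (11), Steps 4 and 5, and the argmax theorem give $\ell\hat t\xrightarrow{d}T$. □

PROOF OF THEOREM 6. (i) The capped objective function in (1) is at least $Q_n^{\rm EL}=D_n^{\rm EL}$. Equality holds at any $\theta$ where the EL weights are at most $\bar v/n$. Under correct specification, the multiplier at the EL estimate is $O_p(n^{-1/2})$ ([22], Theorem 3.1), and $\max_ib_i=o_p(n^{1/2})$. Hence $nw_i=(1-\hat\lambda'g_i)^{-1}\xrightarrow{p}1$ uniformly in $i$. Equality therefore holds at the EL estimate w.p.a. 1, which proves both assertions.

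(ii) Here $\tau(\xi)=(1-\xi)^{-1}$ for $\xi\le1-1/\bar v$, and $\tau(\xi)=\bar v$ otherwise. This function is bounded and Lipschitz, so Lemma 10 applies with $q=2$. The score satisfies $|s_i(\zeta^*)|\le\bar v(|g_i(\theta^*)|+|\lambda^*||G_i(\theta^*)|)$ and is square integrable. The central limit theorem completes the proof. □

## REFERENCES

[1] Andrews, I., Chen, J. and Tecchio, O. (2025). The purpose of an estimator is what it does: Misspecification, estimands, and over-identification. arXiv:2508.13076.

[2] Antoine, B. and Dovonon, P. (2021). Robust estimation with exponentially tilted Hellinger distance. *J. Econometrics* **224** 330–344.

[3] Billingsley, P. (1999). *Convergence of Probability Measures*, 2nd ed. Wiley, New York.

[4] Bingham, N. H., Goldie, C. M. and Teugels, J. L. (1987). *Regular Variation*. Cambridge Univ. Press.

[5] Broniatowski, M. and Keziou, A. (2012). Divergences and duality for estimation and test under moment condition models. *J. Statist. Plann. Inference* **142** 2554–2573.

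[6] Calka, P. and Yukich, J. E. (2015). Variance asymptotics and scaling limits for Gaussian polytopes. *Probab. Theory Related Fields* **163** 259–301.

[7] Chen, X., Hansen, L. P. and Hansen, P. G. (2024). Robust inference for moment condition models without rational expectations. *J. Econometrics* **243** 105653.

[8] Chib, S., Shin, M. and Simoni, A. (2018). Bayesian estimation and comparison of moment condition models. *J. Amer. Statist. Assoc.* **113** 1656–1668.

[9] Csiszár, I. (1984). Sanov property, generalized I-projection and a conditional limit theorem. *Ann. Probab.* **12** 768–793.

[10] Davis, R. A., Mulrow, E. and Resnick, S. I. (1987). The convex hull of a random sample in $\mathbb R^2$. *Stochastic Models* **3** 1–27.

[11] Davis, R. A., Mulrow, E. and Resnick, S. I. (1988). Almost sure limit sets of random samples in $\mathbb R^d$. *Adv. in Appl. Probab.* **20** 573–599.

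[12] Davydov, Yu., Molchanov, I. and Zuyev, S. (2008). Strictly stable distributions on convex cones. *Electron. J. Probab.* **13** 259–321.

[13] Deville, J.-C. and Särndal, C.-E. (1992). Calibration estimators in survey sampling. *J. Amer. Statist. Assoc.* **87** 376–382.

[14] Dovonon, P. (2016). Large sample properties of the three-step Euclidean likelihood estimators under model misspecification. *Econometric Rev.* **35** 465–514.

[15] Ghosh, S. and Chaudhuri, S. (2019). Maximum likelihood under constraints: Degeneracies and random critical points. arXiv:1910.01396.

[16] Gnedenko, B. (1943). Sur la distribution limite du terme maximum d'une série aléatoire. *Ann. of Math.* **44** 423–453.

[17] Hall, A. R. and Inoue, A. (2003). The large sample behaviour of the generalized method of moments estimator in misspecified models. *J. Econometrics* **114** 361–394.

[18] Kitamura, Y., Otsu, T. and Evdokimov, K. (2013). Robustness, infinitesimal neighborhoods, and moment restrictions. *Econometrica* **81** 1185–1201.

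[19] Kitamura, Y. and Stutzer, M. (1997). An information-theoretic alternative to generalized method of moments estimation. *Econometrica* **65** 861–874.

[20] Lamperti, J. (1958). An occupation time theorem for a class of stochastic processes. *Trans. Amer. Math. Soc.* **88** 380–387.

[21] Last, G. and Penrose, M. (2017). *Lectures on the Poisson Process*. Cambridge Univ. Press.

[22] Newey, W. K. and Smith, R. J. (2004). Higher order properties of GMM and generalized empirical likelihood estimators. *Econometrica* **72** 219–255.

[23] Owen, A. B. (2001). *Empirical Likelihood*. Chapman and Hall/CRC, Boca Raton.

[24] Qin, J. and Lawless, J. (1994). Empirical likelihood and general estimating equations. *Ann. Statist.* **22** 300–325.

[25] Ragusa, G. (2011). Minimum divergence, generalized empirical likelihoods, and higher order expansions. *Econometric Rev.* **30** 406–456.

[26] Resnick, S. I. (2007). *Heavy-Tail Phenomena*. Springer, New York.

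[27] Schennach, S. M. (2007). Point estimation with exponentially tilted empirical likelihood. *Ann. Statist.* **35** 634–672.

[28] van der Vaart, A. W. and Wellner, J. A. (1996). *Weak Convergence and Empirical Processes*. Springer, New York.
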